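\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\newtheorem*{fact}{Fact}

\newcommand{\BDD}{\textsc{robdd}}
\newcommand{\BDDs}{\textsc{robdd}s}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Tab}{\mathcal{T}}
\DeclareRobustCommand{\stir}{\genfrac\{\}{0pt}{}}

\title{A percolation approach for counting\\ reduced ordered binary decision diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
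\maketitle

\begin{abstract}
Cl\'ement and Genitrini showed that the reduced ordered binary decision diagrams (\BDDs) with $k$ variables and size up to $n$ can be counted with $O(k\,n^4)$ operations on integers of bit length $O(n\log n)$. We lower this bound to $O(k\,n^2\log^2 n)$. In the same time we obtain the whole table of counts of multientry \BDDs\ on which their method rests. For this table, our bit complexity is optimal up to a factor $O(\log^2 n)$. The complete size distribution of the Boolean functions in $k$ variables takes $O(4^k)$ integer operations, instead of $O(16^k/k^3)$. We also show that the probability that a random Boolean function has a given \BDD\ size can be computed to $b$ binary places in time polynomial in $k$ and $b$. Our approach relies on a percolation process, which turns the generating functions into moments of a Markov chain, and on a factorization of the transition matrix of this chain.
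\end{abstract}

\noindent\textbf{Keywords:} Boolean function, \BDD, enumerative combinatorics, Markov chain, fast polynomial arithmetic.

\section{Introduction}

Reduced ordered binary decision diagrams, or \BDDs, were introduced by Bryant~\cite{Bryant} and are a standard representation of Boolean functions, with many uses in verification and in combinatorial computing~\cite{Knuth}. Once the variables are ordered, a function has exactly one \BDD. Its number of decision nodes, called its size, is thus a measure of the complexity of the function. The largest size with $k$ variables, denoted by $M_k$, is of order $2^k/k$. We are interested in the number of functions of each size. These numbers are hard to reach by a recursive decomposition, because the two subdiagrams below a node may share nodes.

\paragraph{Related work.}
Wegener~\cite{Wegener} and Gr\"opl, Pr\"omel and Srivastav~\cite{GPS} proved that the size of a uniform random function is concentrated, by treating each layer as an occupancy problem. Exact distributions were obtained for $k\le 4$ by Newton and Verna~\cite{NV}, and for $k\le 9$ by Cl\'ement and Genitrini~\cite{CG20}.

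The first polynomial algorithm is also due to Cl\'ement and Genitrini~\cite{CG23}. They introduce multientry \BDDs, which are diagrams with several incoming edges, and a linear map $\varphi$ on polynomials that accounts for one layer. They tabulate the multientry \BDDs\ by number of variables, number of entries and size. For $k$ variables and sizes up to $n$, this takes $O(k\,n^4)$ integer operations and the storage of $O((k+n)n^2)$ integers. A journal version~\cite{CG26} has since appeared. To our knowledge it reaches $O(k\,n^3\log n)$ operations with $O(n^2)$ stored integers. We take this as the bound to beat, although we could not check it against the full text.

Several of our tools are classical. The link between percolation and enumeration is familiar for lattice animals~\cite{Grimmett}. Lemma~\ref{lem:B} adapts the divide-and-conquer method for polynomial bases defined by a recurrence, and its transpose, as presented in~\cite{BSS,BLS}. Section~\ref{sec:digits} uses the occupancy point of view of~\cite{Wegener,GPS} and Poissonization~\cite{KSC}.

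\paragraph{Main results.}
For $k\le n$, we compute the whole table of~\cite{CG23} with $O(k\,n^2\log^2 n)$ integer operations, or with $O(k\,n^3\log^3 n)$ bit operations (Theorem~\ref{thm:table}). When $n<2^k$, which includes all sizes of \BDDs, the table occupies $\Omega(k\,n^3\log n)$ bits. Hence no algorithm can improve on ours for this table by more than a factor $O(\log^2 n)$. If only the counts of ordinary \BDDs\ are wanted, the memory drops to that of $O(n)$ integers. For $k>n$, the factor $k$ can be replaced by $n$ (Remark~\ref{rem:largek}). For the complete distribution we save a further factor $k$ and use $O(4^k)$ integer operations (Theorem~\ref{thm:full}).

These bounds are polynomial in $M_k$, hence exponential in $k$, which is unavoidable when the counts have about $2^k$ bits. Our last result removes this exponential when less precision is asked: any point of the probability distribution can be computed within $2^{-b}$ in time $(k+b)^{O(1)}$ (Theorem~\ref{thm:digits}).

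\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the table and estimates its size. Section~\ref{sec:formula} gives the counting formula. Section~\ref{sec:algos} contains the exact algorithms, and Section~\ref{sec:digits} the algorithm with prescribed precision.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boolean functions and their diagrams}

We fix the order $x_1,\dots,x_k$ and write $\B_\ell$ for the set of Boolean functions of the last $\ell$ variables. Thus $\B_0\subset\B_1\subset\dots\subset\B_k$, the set $\B_0$ consists of the two constants, and $|\B_\ell|=2^{2^\ell}$. A function $f\in\B_\ell\setminus\B_{\ell-1}$ has two \emph{children} $f^-$ and $f^+$, obtained by setting $x_{k-\ell+1}$ to $0$ and to $1$. The map $f\mapsto(f^-,f^+)$ is a bijection from $\B_\ell\setminus\B_{\ell-1}$ onto the ordered pairs of distinct elements of $\B_{\ell-1}$.

\begin{definition}[Nodes and size]
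Let $D(f)=\emptyset$ if $f$ is constant, and $D(f)=\{f\}\cup D(f^-)\cup D(f^+)$ otherwise. The \BDD\ of $f$ has the elements of $D(f)$ as decision nodes, each one pointing to its two children. Its \emph{size} is $\lambda(f)=|D(f)|$.
\end{definition}

Equivalently, $D(f)$ is the set of nonconstant functions obtained from $f$ by fixing an initial segment of the variables, as in~\cite[Section 7.1.4]{Knuth}. We set $F_k(u)=\sum_{f\in\B_k}u^{\lambda(f)}$, and we write $F_k^{\le n}$ for $F_k\bmod u^{n+1}$.

\subsection{Multientry diagrams}

\begin{definition}[Counting table]
A \emph{multientry} \BDD\ with $\ell$ variables and $m$ entries is the shared diagram of a tuple $(f_1,\dots,f_m)\in\B_\ell^m$. Its size is $|D(f_1)\cup\dots\cup D(f_m)|$. Let $a_{\ell,m,s}$ be the number of tuples of size $s$, and $A_{\ell,m}(u)=\sum_s a_{\ell,m,s}u^s$. The \emph{table} $\Tab(k,n)$ is the list of the $a_{\ell,m,s}$, written in binary, for $\ell\le k$, $m\le n+1$ and $s\le n$.
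\end{definition}

In particular $F_k=A_{k,1}$.

\begin{lemma}[Size of the table]\label{lem:size}
Let $1\le k\le n$ and $N=n+2$. All entries of $\Tab(k,n)$ are less than $N^{4N}$. If moreover $n<2^k$, the table occupies $\Omega(k\,n^3\log n)$ bits.
\end{lemma}

\begin{proof}
Number the $s$ nodes of a diagram. The tuple is determined by a variable and two children for each node, and by a target for each entry. Hence $a_{\ell,m,s}\le N^{3s+m}<N^{4N}$.

Now let $n<2^k$. At least $k/2$ values of $\ell\le k$ satisfy $2^\ell\ge k+1$, and for these $|\B_\ell|\ge n+2$. List the nonconstant functions of $\B_\ell$, starting with those of $\B_1$, then those of $\B_2$, and so on. For $1\le s\le n$, the set of the first $s$ functions contains $D(f)$ whenever it contains $f$. So every tuple whose set of values is this set has size $s$, and $a_{\ell,m,s}\ge s!$ for $m\ge s$. The pairs $(m,s)$ with $n/2\le s\le m\le n$ give the bound.
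\end{proof}

\section{A probabilistic counting formula}\label{sec:formula}

Throughout, $q=1-u$. For integers $x,y\ge2$, we define
\begin{equation}\label{eq:P}
B(x,y)=\binom{x^2-x}{y-x},\qquad P(x,y)=B(x,y)\,u^{y-x}q^{x^2-y}.
\end{equation}
Both vanish unless $x\le y\le x^2$. For $0<u<1$, the matrix $P$ describes a Markov chain which, from state $x$, increases by a binomial variable with parameters $x^2-x$ and $u$.

Let $\Delta$ be the difference operator $U(X)\mapsto U(X+1)-U(X)$. The map $\varphi$ of~\cite{CG23} is the $\Z[u]$-linear map on $\Z[u,X]$ given by
\begin{equation}\label{eq:phi}
\varphi[X^m]=\sum_{r=0}^{m}u^r\,S_{m,r}(X)\prod_{i=0}^{r-1}(X^2-X-i),\qquad
S_{m,r}=\frac{\Delta^rX^m}{r!}=\sum_{j=0}^{m-r}\binom mj\stir{m-j}{r}X^j,
\end{equation}
where the braces denote Stirling numbers of the second kind.

\begin{theorem}[Counting formula]\label{thm:formula}
For all $\ell,m\ge0$, all $U\in\Z[u,X]$ and all integers $x\ge2$,
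\begin{align}
A_{\ell,m}(u)&=\sum_y P^\ell(2,y)\,y^m,\label{eq:moments}\\
\varphi[U](u,x)&=\sum_y P(x,y)\,U(u,y).\label{eq:transition}
\end{align}
\end{theorem}

\begin{remark}
Together, these identities give $A_{\ell,m}=(\varphi^\ell[X^m])_{X=2}$. So we recover the formula of~\cite{CG23}, and $\Tab(k,n)$ is exactly the family of truncated polynomials that their algorithm stores. The advantage of $P$ over $\varphi$ is that it depends on $u$ only through a scaling of its rows and columns.
\end{remark}

\begin{example}
After one step from state $2$, the chain is at $2$, $3$ or $4$ with probabilities $q^2$, $2uq$ and $u^2$. From state $x$, the mean of the next state is $x+u(x^2-x)$. Hence
\[
F_2(u)=q^2(2+2u)+2uq\,(3+6u)+u^2(4+12u)=2+4u+8u^2+2u^3.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Both identities are polynomial in $u$, so we may assume $0<u<1$. Declare each nonconstant function \emph{open} with probability $u$, independently of the others. Say that $f$ is \emph{alive} if all elements of $D(f)$ are open, and let $Z_\ell$ be the number of functions of $\B_\ell$ that are alive. The components of a tuple of size $s$ are all alive with probability $u^s$. Therefore $\E[Z_\ell^m]=A_{\ell,m}(u)$.

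We have $Z_0=2$. A function of $\B_\ell\setminus\B_{\ell-1}$ is alive if and only if it is open and both its children are alive. Condition on which functions of $\B_{\ell-1}$ are open, and let $x=Z_{\ell-1}$. Exactly $x^2-x$ functions of $\B_\ell\setminus\B_{\ell-1}$ have both children alive, and they are open independently. So $(Z_\ell)$ is the Markov chain with matrix $P$, which proves~\eqref{eq:moments}.

Let $Y$ be binomial with parameters $x^2-x$ and $u$. Newton's formula reads $(x+Y)^m=\sum_r\binom Yr\,r!\,S_{m,r}(x)$, and $\E\binom Yr=\binom{x^2-x}{r}u^r$. This gives~\eqref{eq:transition} for $U=X^m$, and the general case follows by linearity.
\end{proof}

We also need the polynomials $H_j(u,X)=\varphi^j[X]$. By~\eqref{eq:transition}, $H_j(u,x)$ is the mean position of the chain $j$ steps after state $x$. By~\eqref{eq:phi}, each monomial $u^rX^{m'}$ of $\varphi[X^m]$ satisfies $r\le m$ and $m'\le m+r$. By induction on $j$,
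\begin{equation}\label{eq:degrees}
\text{each monomial $u^iX^m$ of $H_j$ satisfies}\quad m\le i+1\le 2^j.
\end{equation}

\section{Counting algorithms}\label{sec:algos}

\emph{We give time bounds in two units. An integer operation, the unit of~\cite{CG23}, is an arithmetic operation (Euclidean division included) on integers whose bit length is bounded as stated. A bit operation has its usual meaning.}

\subsection{Modular arithmetic: precomputation step}\label{sec:modular}

Given $N\ge3$, let $Q$ be the product of the $2N$ smallest primes greater than $N^2$. These primes are $O(N^2)$ and are found by a sieve, at a cost negligible in what follows. We have $Q>N^{4N}$ and $\log Q=O(N\log N)$. We compute in a ring $R$, chosen in one of two ways. In both cases the positive integers up to $N^2$ are invertible in $R$. We write $\M(d)$ for the cost of multiplying two polynomials of degree $d=O(N)$ over $R$.

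\begin{itemize}
\item \emph{Integer operations.} We take $R=\Z/Q\Z$. To multiply two polynomials, we lift them to $\Z$ and use the fast Fourier transform modulo $2^w+1$, where $w=O(N\log N)$ is a large enough power of two~\cite[Chapter 8]{GG}. Thus $\M(d)=O(d\log d)$ operations on integers of $O(N\log N)$ bits.
\item \emph{Bit operations.} We run the algorithm once in $R=\Z/p\Z$ for each of the $2N$ primes $p$ dividing $Q$. Kronecker substitution and the multiplication algorithm of~\cite{HH} give $\M(d)=O(d\log^2N)$ bit operations. Each output is then recovered by Chinese remaindering in $O(N\log^3N)$ bit operations~\cite[Chapter 10]{GG}.
\end{itemize}
In both cases, an inversion in $R$ by Euclid's algorithm costs $O(\M(N))$.

\begin{fact}[{\cite[Chapters 9 and 10]{GG}}]
Given $d$ points $x$ of $R$, each of the following tasks costs $O(\M(d)\log d)$: evaluating a polynomial of degree $O(d)$ at these points; computing the first $O(d)$ \emph{power sums} $\sum_x w_xx^i$ for given weights $w_x$, by expanding $\sum_x w_x/(1-xt)$; interpolating at these points, if their differences are invertible and the Lagrange weights are known.
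\end{fact}

\subsection{Adding one layer}

Let $B_N$ and $P_N$ be the restrictions of $B$ and $P$ to the indices $2,\dots,N$. Because of the term $x^2$ in~\eqref{eq:P}, a product by $B_N$ is not a convolution. However, up to a scaling of the rows, each column of $B_N$ lists the values of a polynomial. For $2\le y\le N$, let
\[
\beta_y(X)=\prod_{i=2}^{y-1}(X^2-i)\prod_{i=y+1}^{N}(i-X).
\]
For $2\le x\le N$, the integer $\beta_x(x)$ is a product of positive integers at most $N^2$, so it is invertible in $R$. We precompute these inverses, at a total cost $O(N\,\M(N))$.

\begin{lemma}[The binomial matrix]\label{lem:B}
For $2\le x,y\le N$ we have $B(x,y)=\beta_y(x)/\beta_x(x)$. The product of $B_N$ by a column or a row vector over $R$ costs $O(\M(N)\log N)$.
\end{lemma}

\begin{proof}
If $y<x$, the second product in $\beta_y(x)$ contains the factor $x-x=0$. If $y\ge x$, then
\[
\frac{\beta_y(x)}{\beta_x(x)}=\frac{\prod_{i=x}^{y-1}(x^2-i)}{\prod_{i=x+1}^{y}(i-x)}=\binom{x^2-x}{y-x}.
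\]
Split $\{2,\dots,N\}$ recursively into halves. For each interval $I$ so obtained, compute $g_I=\prod_{i\in I}(X^2-i)$ and $h_I=\prod_{i\in I}(i-X)$, starting from the singletons. We write $I'$ and $I''$ for the left and right halves of $I$.

\emph{Column vector $v$.} Let $U_{\{y\}}=v_y$ and $U_I=U_{I'}\,h_{I''}+g_{I'}\,U_{I''}$. Then $\deg U_I\le2|I|-2$, and the polynomial at the root is $U=\sum_yv_y\beta_y$. Since $(B_Nv)_x=U(x)/\beta_x(x)$, one multipoint evaluation ends the computation.

\emph{Row vector $w$.} Consider the linear form $\mathcal L(U)=\sum_xw_xU(x)/\beta_x(x)$, so that $(wB_N)_y=\mathcal L(\beta_y)$. Attach $\mathcal L$ to the root, and define
\[
\mathcal L_{I'}(U)=\mathcal L_I(h_{I''}U),\qquad \mathcal L_{I''}(U)=\mathcal L_I(g_{I'}U).
\]
We store the values $\mathcal L_I(X^i)$ for $i\le2|I|-2$. At the root, these are power sums. The values for $I'$ and $I''$ are correlations of those for $I$ with the coefficients of $h_{I''}$ and $g_{I'}$, so they are read off two polynomial products. At a singleton we obtain $\mathcal L_{\{y\}}(1)=\mathcal L(\beta_y)$.

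In both cases an interval $I$ costs $O(\M(|I|))$, and the tree has depth $O(\log N)$.
\end{proof}

\begin{example}
For $N=4$, the vector $(\beta_2,\beta_3,\beta_4)$ equals $(2,4,2)$, $(0,7,42)$ and $(0,0,182)$ at $X=2$, $3$ and $4$. The rows of $B_4$ are $(1,2,1)$, $(0,1,6)$ and $(0,0,1)$.
\end{example}

\begin{proposition}[Complexity of one layer]\label{prop:layer}
Let $n\le N$. The product of $P_N$ by a column or a row vector over $R[u]/(u^{n+1})$ costs $O(N\,\M(N)\log N)$ and uses memory for $O(N^2)$ elements of $R$.
\end{proposition}

\begin{proof}
The series $q$ is invertible. All the powers $q^{x^2}$ and $q^{-x}$ modulo $u^{n+1}$, for $x\le N$, are obtained by repeated squaring within the stated cost. Let $\tilde v_y=q^{-y}v_y\bmod u^{n+1}$ and $\tilde w_x=q^{x^2}w_x\bmod u^{n+1}$. By~\eqref{eq:P}, we have modulo $u^{n+1}$
\[
(P_Nv)_x=q^{x^2}u^{-x}\sum_yB(x,y)\,u^y\tilde v_y,\qquad
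(wP_N)_y=q^{-y}u^{y-N}\sum_xu^{N-x}\tilde w_x\,B(x,y).
\]
The two sums are computed without truncation. They have degree at most $2N$ in $u$, and the divisions by powers of $u$ are exact because $B$ is upper triangular. Since $B$ does not depend on $u$, it is enough to apply Lemma~\ref{lem:B} once for each power of $u$.
\end{proof}

\subsection{Generating functions for the size}

\begin{algorithm}[ht]
\caption{Computing $\Tab(k,n)$ in $R$, with $N=n+2$}\label{algo:table}
$(\pi_2,\dots,\pi_N)\gets(1,0,\dots,0)$\;
\For{$\ell$ from $0$ to $k$}{
  output $\sum_y\pi_y\,y^m$ for $0\le m\le n+1$\;
  $\pi\gets\pi P_N\bmod u^{n+1}$, by Proposition~\ref{prop:layer}\;
}
\end{algorithm}

\begin{theorem}[Computing the table]\label{thm:table}
Let $n\ge2$ and $1\le k\le n$. The table $\Tab(k,n)$, and in particular $F_k^{\le n}$, can be computed
\begin{enumerate}
\item with $O(k\,n^2\log^2n)$ operations on integers of bit length $O(n\log n)$;
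\item with $O(k\,n^3\log^3n)$ bit operations.
\end{enumerate}
If only $F_k^{\le n}$ is wanted, the second algorithm uses $O(n^2\log n)$ bits of memory. If $n<2^k$, every algorithm that writes $\Tab(k,n)$ performs $\Omega(k\,n^3\log n)$ bit operations.
\end{theorem}

\begin{proof}
Let $N=n+2$. Since $P$ is upper triangular, $P_N^\ell(2,y)=P^\ell(2,y)$ for $y\le N$. Since $u^{y-x}$ divides $P(x,y)$, the polynomial $P^\ell(2,y)$ is divisible by $u^{y-2}$, so it vanishes modulo $u^{n+1}$ for $y>N$. By~\eqref{eq:moments}, Algorithm~\ref{algo:table} outputs the image in $R$ of $A_{\ell,m}\bmod u^{n+1}$. By Lemma~\ref{lem:size}, the entries of the table are determined by their residues modulo $Q$.

The output line is one computation of power sums for each power of $u$. With Proposition~\ref{prop:layer}, the total cost is $O(k\,N\,\M(N)\log N)$. This is the first bound. In the bit model it amounts to $O(k\,N^2\log^3N)$ for each of the $2N$ primes. Chinese remaindering of the $O(k\,N^2)$ entries has the same total cost.

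When only $F_k^{\le n}$ is wanted, we treat the primes one after the other. Each run needs $O(N^2)$ residues of $O(\log N)$ bits, and we keep $n+1$ residues from it. The lower bound is Lemma~\ref{lem:size}.
\end{proof}

\begin{remark}[Many variables]\label{rem:largek}
A diagram of size $s$ uses $j\le s$ variables, which can be chosen in $\binom kj$ ways. So $a_{k,1,s}$ is a polynomial in $k$ of degree at most $s$. For $k>n$, Lagrange interpolation gives
\[
F_k^{\le n}=\sum_{\ell=0}^{n}(-1)^{n-\ell}\binom k\ell\binom{k-\ell-1}{n-\ell}F_\ell^{\le n}.
\]
Hence, for all $k$, we obtain $F_k^{\le n}$ with $O(\min(k,n)\,n^2\log^2n)$ operations on integers of bit length $O(n\log(kn))$.
\end{remark}

For the complete distribution, taking $n=M_k$ in Theorem~\ref{thm:table} gives $O(k\,4^k)$ integer operations. We can do better, because most layers are small.

\begin{theorem}[Complete distribution]\label{thm:full}
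The polynomial $F_k(u)$ can be computed with $O(4^k)$ operations on integers of bit length $O(2^k)$, or with $O(8^k)$ bit operations.
\end{theorem}

\begin{proof}
Assume $k\ge4$, and let $\theta=\lfloor\log_2k\rfloor-2$, $J=k-\theta$ and $N=2^{J+1}+1$. Then $4\cdot2^k/k\le2^J<8\cdot2^k/k$ and $2^{2^\theta}\le2^{k/4}$. The modulus $Q>N^{4N}$ exceeds $2^{2^k}$ and has $O(2^k)$ bits. By Theorem~\ref{thm:formula},
\begin{equation}\label{eq:split}
F_k(u)=\sum_{y\le2^{2^\theta}}P^\theta(2,y)\,H_J(u,y).
\end{equation}
An \BDD\ has fewer than $2^J$ nodes in its top $J$ layers and fewer than $2^{2^\theta}$ in the others. So $\deg F_k<N$, and we may compute~\eqref{eq:split} modulo $u^N$.

We first compute $H_1,\dots,H_J$ over $R$. Suppose that $H_j$ is known, and let $d=2^{j+1}$. By~\eqref{eq:degrees}, $H_{j+1}$ is determined by its values modulo $u^d$ at $X=2,\dots,d+2$. In the sum $H_{j+1}(u,x)=\sum_yP(x,y)H_j(u,y)$, only the terms with $y<x+d$ matter modulo $u^d$. So we evaluate $H_j$ at $X=2,\dots,2d+1$, multiply by $P_{2d+1}$ using Proposition~\ref{prop:layer}, and interpolate. Evaluation and interpolation are done once for each power of $u$, with the same Lagrange weights. This step costs $O(d\,\M(d)\log d)$, plus $O(d)$ inversions. The sum over $j<J$ is $O(N\,\M(N)\log N)$.

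The values $H_J(u,y)$ in~\eqref{eq:split} are obtained within the same bound. The vector $P^\theta(2,\cdot)$ is computed by $\theta$ naive products with a matrix of order at most $2^{k/4}$. These cost $O(\theta\,2^{k/2}\,\M(N)\log N)$, which is smaller. In total we use $O(N^2\log^2N)=O(4^k)$ integer operations, or $O(N^3\log^3N)=O(8^k)$ bit operations.
\end{proof}

\section{The distribution with prescribed precision}\label{sec:digits}

\begin{theorem}[Polynomial time in the number of variables]\label{thm:digits}
There is a deterministic algorithm that, given $k,b\ge1$ and $0\le s\le2^k$, returns a rational number at distance less than $2^{-b}$ from $a_{k,1,s}/2^{2^k}$, using $(k+b)^{O(1)}$ bit operations.
\end{theorem}

With $b=2^k+1$, this determines the exact count. With $b=k^{O(1)}$, it gives all points of the probability distribution in time $M_k\,k^{O(1)}$.

The proof singles out one critical layer. The layers below it are almost always complete. The layers above it are described by a few leading coefficients of a polynomial $H_j$. The critical layer itself is an occupancy problem. We prepare the last two parts first.

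\subsection{The upper layers}

For $U=\sum\gamma_{i,m}u^iX^m$ and a real $z>0$, let $\|U\|_z=\sum|\gamma_{i,m}|z^m$. This norm is submultiplicative.

\begin{lemma}\label{lem:norm}
For $j\ge0$ and $z>0$, we have $\|H_j\|_z\le z^{2^j}\exp(2t+t^2)$, where $t=2^j/z$.
\end{lemma}

\begin{proof}
Let $m\le d$ and $y=z^2+z+d$. For $r\le m$ we have $\prod_{i<r}(z^2+z+i)\le\prod_{i<r}(y-i)$. The polynomial $S_{m,r}$ has nonnegative coefficients. So~\eqref{eq:phi} and Newton's formula give
\[
\|\varphi[X^m]\|_z\le\sum_rS_{m,r}(z)\prod_{i<r}(y-i)=(z+y)^m.
\]
Taking $d=2^j$, we get $\|H_{j+1}\|_z\le\|H_j\|_{z'}$ with $z'=z^2+2z+d$.

The lemma is clear for $j=0$. Assume it for $j$, and put $t=2d/z$. Then $d/z'\le t/2$ and $(z')^d\le z^{2d}\exp(t+t^2/4)$. Hence $\|H_{j+1}\|_z\le z^{2d}\exp(2t+t^2/2)$.
\end{proof}

\begin{lemma}\label{lem:top}
For $j\le k$ and $\delta\ge1$, the terms $\gamma_{i,m}u^iX^m$ of $H_j$ with $m\ge2^j-\delta$ can be computed with $(k+\delta)^{O(1)}$ bit operations.
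\end{lemma}

\begin{proof}
Call these terms \emph{leading}. By~\eqref{eq:degrees}, there are at most $(\delta+1)^2$ of them. The summand of index $r$ in~\eqref{eq:phi} has degree at most $m+r\le2m$ in $X$. So a term $u^iX^m$ of $H_j$ contributes to a leading term of $H_{j+1}$ only if it is itself leading, and only through indices $r\ge m-\delta$. Moreover, only the top $\delta+1$ coefficients of $S_{m,r}$ and of $\prod_{i<r}(X^2-X-i)$ are used.

These coefficients are obtained from binomial coefficients with lower index at most $\delta$, from the elementary symmetric functions of $0,\dots,r-1$ of degree $a\le\delta$, and from the numbers $\stir{r+a}{r}$ with $a\le\delta$. The latter are the complete symmetric functions of $1,\dots,r$. Newton's identities yield both kinds of symmetric functions from power sums, and Faulhaber's formula yields the power sums. All this takes time $(k+\delta)^{O(1)}$. Thus each of the $j$ steps is an explicit linear map of dimension at most $(\delta+1)^2$, with integer entries of $(k+\delta)^{O(1)}$ bits.
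\end{proof}

\subsection{The critical layer}

For an integer $c\ge2$, define $\omega_c(m,r)$ by
\begin{equation}\label{eq:omega}
\varphi[X^m](u,c)=c^{2m}\sum_r\omega_c(m,r)\,u^r.
\end{equation}
By~\eqref{eq:phi}, these numbers are nonnegative. Their sum over $r$ is $1$, as one sees by setting $u=1$ in~\eqref{eq:transition}. They are the probabilities that $m$ balls, thrown into $c^2$ urns, occupy exactly $r$ out of $c^2-c$ marked urns.

\begin{lemma}\label{lem:occupancy}
Let $K,\delta\ge1$ be integers and $m\le Kc^2$. Then $\omega_c(m,r)$ can be computed within $2^{-\delta}$ with $(K+\delta+\log c)^{O(1)}$ bit operations.
\end{lemma}

\begin{proof}
We may assume $m\ge1$ and $0\le r\le c^2-c$, the other cases being trivial. Put $\rho=m/c^2$, so that $c^{-2}\le\rho\le K$.

\emph{Poissonization.} Let $\tau_1,\dots,\tau_r$ be independent, with density $e^\tau/(e^\rho-1)$ on $[0,\rho]$. Let $W$ be a Poisson variable with random parameter $\Lambda=c\rho+\tau_1+\dots+\tau_r$. Its generating function and mean are
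\[
G(z)=\E\,e^{\Lambda(z-1)}=e^{c\rho(z-1)}\left(\frac{e^{\rho z}-1}{z(e^\rho-1)}\right)^{r},\qquad
\mu=c\rho+r\left(\frac{\rho}{1-e^{-\rho}}-1\right).
\]
Since $r!\,S_{m,r}(c)=m!\,[t^m]\,e^{ct}(e^t-1)^r$, we have, with $w=m-r$,
\[
\omega_c(m,r)=C\cdot\Prob(W=w),\qquad C=\frac{m!}{m^m}\,e^{c\rho}\binom{c^2-c}{r}(e^\rho-1)^r.
\]
By the binomial theorem, $C\le m!\,e^m/m^m\le3m$. Set
\[
V=(c+r)\rho\ge\mu,\qquad\sigma=\bigl\lceil\sqrt{KV}\,\bigr\rceil,\qquad T=\delta+\lceil\log_2m\rceil+7.
\]

\emph{Tails.} For $|\eta|\le1$ and $y=e^\eta-1$, we have $|y|\le2|\eta|$ and $y-\eta\le\eta^2$. Hoeffding's lemma~\cite{Hoeffding} gives $\E\,e^{y(\Lambda-\mu)}\le\exp(r\rho^2y^2/8)$. Therefore
\[
\E\,e^{\eta(W-\mu)}=e^{(y-\eta)\mu}\,\E\,e^{y(\Lambda-\mu)}\le\exp(V\eta^2+KV\eta^2/2)\le\exp(2\sigma^2\eta^2).
\]
With $\eta=\pm1/\sigma$, Markov's inequality yields
\begin{equation}\label{eq:tail}
\Prob(|W-\mu|\ge T\sigma)\le2e^{2-T}.
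\end{equation}

\emph{Fourier coefficients.} Let $0\le a\le2$. By convexity, $e^{-a\tau}\le1-(1-e^{-a\rho})\tau/\rho$ on $[0,\rho]$. We have $\E\tau_i\ge\rho/2$ because the density is increasing, and $1-e^{-a\rho}\ge a\rho/(1+a\rho)\ge a\rho/(3K)$. Hence $\E\,e^{-a\tau_i}\le e^{-a\rho/(6K)}$, and $\E\,e^{-a\Lambda}\le e^{-aV/(6K)}$.

Let $L=2T\sigma+3$ and $\zeta=e^{2\pi\mathrm i/L}$. For $|j|<L/2$, take $a=1-\cos(2\pi j/L)\ge8j^2/L^2$. This gives
\[
|G(\zeta^j)|\le\E\,e^{-a\Lambda}\le\exp\bigl(-Vj^2/(KL^2)\bigr).
\]
If $\sigma\ge2$, then $KV\ge\sigma^2/4$ and $L\le3T\sigma$, so this bound is at most $\exp(-j^2/(6KT)^2)$. If $\sigma=1$, then $L/2\le6KT^2$. In both cases,
\begin{equation}\label{eq:decay}
|G(\zeta^j)|\le e^{-T}\qquad\text{whenever }6KT^2<|j|<L/2.
\end{equation}

\emph{The algorithm.} Compute an integer $\mu'$ with $|\mu-\mu'|\le1$. If $|w-\mu'|>T\sigma+1$, we approximate $\Prob(W=w)$ by $0$. Otherwise, every other integer congruent to $w$ modulo $L$ is at distance more than $T\sigma$ from $\mu$. We then use
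\[
\Prob(W\equiv w\bmod L)=\frac1L\sum_{|j|<L/2}G(\zeta^j)\,\zeta^{-jw},
\]
and keep only the terms with $|j|\le6KT^2$. By~\eqref{eq:tail} and~\eqref{eq:decay}, the error on $\Prob(W=w)$ is at most $(2e^2+1)e^{-T}\le16\cdot2^{-T}$. After multiplication by $C$, it is at most $2^{-\delta-1}$.

It remains to evaluate $O(KT^2)$ terms and $\ln C$ within $2^{-O(T)}$. Elementary functions are computed in time polynomial in the precision~\cite{BZ}. The $r$th power in $G$ is that of a number of modulus at most $1$, and $\rho\ge c^{-2}$, so $O(K+\log c)$ guard bits suffice. The number $\ln C$ also involves four terms of the form $\ln\nu!$. To get one of them to $T'$ bits, compute $\nu!$ directly if $\nu\le T'$. Otherwise, use $T'$ terms of Stirling's series. The error is then at most the first omitted term, which is less than $4(2T')!/((2\pi)^{2T'+2}\nu^{2T'+1})\le\pi^{-2T'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:digits}}

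Let $K=k+b+2$, and let $\ell$ be the least positive integer such that $2^{k-\ell}\le K\,2^{2^\ell}$. Then $\ell\le k$. Put $c=|\B_{\ell-1}|$ and $d=2^{k-\ell}$, so that $|\B_k|=c^{2d}$ and $d\le Kc^2$. By minimality, either $\ell=1$ or $2d>Kc$. In both cases $c\le2^k$.

\emph{The lower layers.} Let $f$ be uniform in $\B_k$, and define
\[
\lambda'(f)=c-2+|D(f)\setminus\B_{\ell-1}|.
\]
If $\ell=1$, then $\lambda'=\lambda$. Otherwise, fixing the first $k-\ell+1$ variables of $f$ in all possible ways produces $2d$ independent uniform elements of $\B_{\ell-1}$. If every element of $\B_{\ell-1}$ occurs among them, then $\lambda'(f)=\lambda(f)$. Hence
\begin{equation}\label{eq:saturation}
\Prob(\lambda\ne\lambda')\le c\,e^{-2d/c}\le2^ke^{-K}\le2^{-b-2}.
\end{equation}

\emph{The law of $\lambda'$.} In the proof of Theorem~\ref{thm:formula}, condition on the event that all nonconstant functions of $\B_{\ell-1}$ are open. Then $Z_{\ell-1}=c$, and a function $g$ is alive with probability $u^{\lambda'(g)-c+2}$. Computing the conditional mean of $Z_k$ in two ways gives
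\[
\sum_{g\in\B_k}u^{\lambda'(g)}=u^{c-2}H_{k-\ell+1}(u,c)=u^{c-2}\varphi[H_{k-\ell}](u,c).
\]
Write $H_{k-\ell}=\sum\gamma_{i,m}u^iX^m$, where $m\le d$. By~\eqref{eq:omega},
\begin{equation}\label{eq:law}
\Prob(\lambda'=s)=\sum_{i,m}\gamma_{i,m}\,c^{-2(d-m)}\,\omega_c(m,\,s-c+2-i).
\end{equation}

\emph{Truncation.} Apply Lemma~\ref{lem:norm} with $z=c^2/2$, so that $t=d/z\le2K$. We get
\[
\sum_{i,m}|\gamma_{i,m}|\,c^{-2(d-m)}\,2^{d-m}\le e^{4K+4K^2}\le2^{12K^2}.
\]
Let $\delta=13K^2$. Since $0\le\omega_c\le1$, the terms of~\eqref{eq:law} with $m<d-\delta$ contribute at most $2^{-K^2}$ in absolute value. There are at most $(\delta+1)^2$ other terms. For these, we compute $\gamma_{i,m}$ exactly by Lemma~\ref{lem:top}, and $\omega_c$ within $2^{-\delta}$ by Lemma~\ref{lem:occupancy}. This adds an error of at most $2^{-K^2}$. Together with~\eqref{eq:saturation}, the total error is at most $3\cdot2^{-b-2}$. The running time is $K^{O(1)}$.\qed

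\section{Conclusion}

The table of multientry \BDDs\ can be computed in time almost linear in its length, and a point of the size distribution in time polynomial in the number of variables and in the precision. These bounds are theoretical, and we have not implemented the algorithms.

Two stronger statements remain open. First, our lower bound concerns the table and not the single polynomial $F_k$. This polynomial has only $O(4^k/k)$ bits, and we do not know whether it can be computed exactly with $4^kk^{O(1)}$ bit operations. An algorithm doing so could not write down the table $\Tab(k,M_k)$. Second, the error in Theorem~\ref{thm:digits} is absolute. It would be interesting to obtain the first $b$ significant digits of $a_{k,1,s}$ in time $(k+b)^{O(1)}$ for every $s$, including sizes far below the typical one.

\end{document}
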